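\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact bounds for rotating $^4$He near the superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium state of liquid $^4$He rotating with frequency $\Omega$ is
studied within model~$F$ on a three-dimensional lattice, for one complex order
parameter and without any approximation scheme. We prove that rotation
suppresses the order-parameter correlations at least as strongly as a
temperature increase proportional to $\Omega^2$. Hence, for arbitrarily slow
rotation, the Green's function decays exponentially at $T_\lambda$ and in an
interval below it. This holds for every quartic coupling if the amplitude is
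bounded, and for almost every coupling otherwise. We also bound the displacement
of the entropy curve, and show that the transverse correlation length never
exceeds the distance between the vortices. From the critical power laws of the
nonrotating liquid alone, we deduce that the susceptibility is cut off at order
$\Omega^{-(2-\eta)/2}$ and rounded over a temperature interval at least of order
$\Omega^{1/2\nu}$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A uniform rotation acts on the order parameter of liquid $^4$He as a magnetic
field acts on a charged field. It fixes the number of vortex lines per area,
$L=m_4\Omega/\pi\hbar$, and introduces the magnetic length
$\ell=(\hbar/2m_4\Omega)^{1/2}$, with $L=1/2\pi\ell^2$ \cite{Do}. Close to
$T_\lambda$ this length competes with the correlation length.

Haussmann \cite{Ha} treated the problem within model~$F$ \cite{HHS} by combining
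the Hartree approximation with the renormalization group. He found a correlation
length bounded by $L^{-1/2}$ and a rounded specific-heat maximum displaced by
\begin{equation}
\Delta T_\lambda(\Omega)=-1.2\,T_\lambda\,(2m_4\xi_0^2\Omega/\hbar)^{1/2\nu}.
\label{hartree}
\end{equation}
The Hartree approximation is exact for $n=\infty$ complex components, whereas
helium has $n=1$. For $\Omega\neq0$ it has no transition at any temperature, and
it misses the vortex lattice. It therefore cannot decide whether the true
transition moves away from $T_\lambda$.

Scaling theory \cite{La} and simulations \cite{NS} support such a displacement.
In conformal field theory the corresponding statement is that a magnetic field
opens a gap at the critical point. This has been argued from duality and at large
$n$ \cite{Bo}, and it is the starting assumption of Ref.~\onlinecite{He}. The
strongest published exact statement known to us is the inequality of Messager,
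Miracle-Sol\'e, and Pfister \cite{MMP}. Let $T_c(\Omega)$ be the lowest
temperature above which the Green's function decays exponentially, so that
$T_c(0)=T_\lambda$. Their inequality gives $T_c(\Omega)\le T_\lambda$, but it
allows equality and an infinite correlation length at $T_\lambda$. Strict
inequalities are known for frustrated Ising models \cite{Ca,DS}, where the flux
through a plaquette is $0$ or $\pi$. Slow rotation requires a continuous phase
and an arbitrarily small flux.

In this paper we treat $n=1$ in $d=3$ directly and prove
\begin{equation}
T_c(\Omega)-T_\lambda\le-\mathrm{const}\times\Omega^2<0
\label{main}
\end{equation}
for small $\Omega\neq0$. In Sec.~\ref{S2} we define the regularized model and
derive our main result, an inequality between the rotating liquid and a warmer
liquid at rest. In Sec.~\ref{S3} we apply it to the entropy. In Sec.~\ref{S4} we
obtain (\ref{main}), with the precise conditions on the coupling, and an exact
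form of the bound by $L^{-1/2}$. In Sec.~\ref{S5} we bound the susceptibility and
recover the exponent $1/2\nu$ in a lower bound for the rounding. Finally, in
Sec.~\ref{S6} we compare with earlier work and state what remains unproved.

\section{Comparison inequality for rotating $^4$He}\label{S2}

\subsection{The model}

The entropy variable of model~$F$ enters the free-energy functional
quadratically and can be integrated out. On a cubic lattice this leaves
\begin{equation}
H=\tfrac12\sum_{\langle xy\rangle}|\psi_y-e^{iA_{xy}}\psi_x|^2
+\sum_x\bigl(\tfrac12 r|\psi_x|^2+u|\psi_x|^4\bigr),
\end{equation}
where $u>0$ and $r$ increases linearly with the temperature. The phase $A_{xy}$
is the line integral of $(m_4/\hbar)\,\boldsymbol\Omega\times\mathbf r$ along the
bond. Its circulation around a horizontal plaquette of side $a$ is
\begin{equation}
b=2m_4\Omega a^2/\hbar=a^2/\ell^2 .
\end{equation}
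From now on $a=1$. The lattice is either a periodic cube of even side $N\ge4$, or
a finite container with $\psi=0$ outside. In the latter case every site must be
a corner of a horizontal plaquette inside the container.

We write $\psi_x=s_x^{1/2}e^{i\varphi_x}$ and allow an amplitude cutoff
$s_x\le K$ with $1\le K\le\infty$. The plain quartic model is $K=\infty$. The
statistical weight is
\begin{equation}
\exp\Bigl(\sum_e J_eE^A_e\Bigr)\prod_x d\mu(s_x)\,\frac{d\varphi_x}{2\pi},
\qquad
E^A_{xy}=(s_xs_y)^{1/2}\cos(\varphi_y-\varphi_x-A_{xy}),
\end{equation}
with the single-site measure
\begin{equation}
d\mu(s)=\exp\bigl[-\tfrac12(r+6)s-us^2\bigr]\,ds,\qquad 0\le s\le K .
\end{equation}
The bond couplings $J_e\ge0$ are expansion variables with physical value $J_e=1$.
Subscripts $A$ and $0$ refer to the rotating and the nonrotating system. We fix
an arbitrary $\bar r>0$ and consider $|r|\le\bar r$. Constants may depend on $u$,
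$K$, and $\bar r$, but never on $b$ or on the size of the system.

\subsection{Expansion of two copies in positive terms}

We first recall the argument of Ginibre \cite{Gi} and of Ref.~\onlinecite{MMP},
because we need it term by term. The single-site measures may here be arbitrary
and may depend on the site. Take a nonrotating copy $(s,\varphi)$ and a rotating
copy $(s',\varphi')$ with the same single-site measures. Let $\mathcal C$ be the
set of polynomials with nonnegative coefficients in the functions
\begin{equation}
h(s_x)\pm h(s'_x),\qquad
\cos(m\cdot\varphi)\pm\cos(m\cdot\varphi'-\alpha).
\label{gen}
\end{equation}
Here $h\ge0$ is nondecreasing and polynomially bounded, $m$ is an integer vector,
and $\alpha$ is real.

Every element of $\mathcal C$ has a nonnegative integral at $J=0$. Indeed, the
amplitude integral of a monomial at one site vanishes by symmetry if the number
of minus signs is odd. Otherwise its integrand is nonnegative. For the angles we
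substitute $\varphi=\vartheta-\vartheta'$ and $\varphi'=\vartheta+\vartheta'$,
which preserves the uniform measure. The angular functions in (\ref{gen}) become
\[
2\cos(m\cdot\vartheta-\tfrac\alpha2)\cos(m\cdot\vartheta'-\tfrac\alpha2),\qquad
2\sin(m\cdot\vartheta-\tfrac\alpha2)\sin(m\cdot\vartheta'-\tfrac\alpha2),
\]
so the angular integral is the square of a real number.

Now consider observables
\begin{equation}
\Psi=\prod_x h_x(s_x)\,e^{im_x\varphi_x},
\label{obs}
\end{equation}
which include all products of $\psi$ and $\psi^*$. The identity
\[
2(fg\pm f'g')=(f+f')(g\pm g')+(f-f')(g\mp g')
\]
shows that $\mathrm{Re}\,\Psi\pm\mathrm{Re}(e^{-i\alpha}\Psi')$ belongs to
$\mathcal C$. In particular $E^0_e+E'^A_e$ belongs to $\mathcal C$. Expanding the
joint weight $\exp\sum_eJ_e(E^0_e+E'^A_e)$, we find that
\begin{equation}
Z_0Z_A\bigl[\av{\Psi}_0-\mathrm{Re}\,e^{-i\alpha}\av{\Psi}_A\bigr]
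\quad\text{and}\quad
Z_0^2\,\mathrm{Cov}_0(\mathrm{Re}\,\Psi_1,\mathrm{Re}\,\Psi_2)
\label{series}
\end{equation}
are power series in the $J_e$ with nonnegative coefficients. They converge for
all $J_e$ because $u>0$. Two known consequences are
\begin{equation}
|\av{\Psi}_A|\le\av{\Psi}_0,\qquad
\mathrm{Cov}_0(\mathrm{Re}\,\Psi_1,\mathrm{Re}\,\Psi_2)\ge0 .
\label{GM}
\end{equation}
Thus $\av{\Psi}_0$ increases with each $J_e$. It increases (decreases) if a
single-site measure is multiplied by a bounded nonnegative function that is
nondecreasing (nonincreasing).

\subsection{Effect of a single plaquette}

Let $\kappa=K$ if $K$ is finite. For $K=\infty$ let $\kappa\ge1$ be any fixed
number, on which the constants may also depend. We split the single-site measure
as $\mu=\mu^0+\mu^1$, where
\begin{equation}
d\mu^0=\frac{d\mu}{1+w},\qquad d\mu^1=\frac{w\,d\mu}{1+w},\qquad
w(s)=\min(s/\kappa,1).
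\end{equation}
For labels $\sigma_x\in\{0,1\}$ we denote by $Z_A(\sigma)$ and
$\av{\cdots}_{A,\sigma}$ the partition function and the average with the measure
$\mu^{\sigma_x}$ at site $x$. We need two estimates that are uniform in $\sigma$.

The first concerns $M=\max_x\av{s_x}_{0,\sigma}$. Let $W$ be the statistical
density. The integral of $\partial(s_xW)/\partial s_x$ is a nonnegative boundary
term. The factor $g=d\mu^{\sigma_x}/d\mu$ satisfies $sg'/g\le1$. Hence
\[
0\le2-\tfrac12(r+6)\av{s_x}-2u\av{s_x^2}+\tfrac12\sum_{y\sim x}\av{E^0_{xy}} .
\]
We choose the site where the maximum is attained and use $\av{s_x^2}\ge M^2$ and
$\av{E^0_{xy}}\le M$. This gives $4uM^2+rM\le4$, so that
\begin{equation}
M\le M_*=\bar r/4u+u^{-1/2}.
\label{moment}
\end{equation}
The same bound holds for the unsplit measure.

For the second estimate let $\sigma_x=0$, and choose a horizontal plaquette with
corner $x$ and bonds $1,\dots,4$. At most $20$ bonds touch its corners. Let
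$Z^{\rm cut}$ be the partition function with these bonds removed. We switch them
on with a common coupling $t$. By (\ref{GM}) and (\ref{moment}),
\begin{equation}
\ln\frac{Z_A}{Z_A^{\rm cut}}=\int_0^1dt\sum_e\av{E^A_e}_{A,\sigma,t}
\le\sum_e\av{E^0_e}_{0,\sigma}\le20M_* ,
\label{cut}
\end{equation}
and likewise for $A=0$.

We now take $\Psi=w_x=w(s_x)$ and $\alpha=0$ in (\ref{series}), and expand in the
couplings of these bonds. All coefficients are nonnegative, so the single term
$J_1J_2J_3J_4$ is a lower bound. In this term the four corners are decoupled from
the rest. The angular integrals vanish unless all four bonds belong to the same
copy. They then equal $\frac18$ for the nonrotating copy and $\frac18\cos b$ for
the rotating one. Therefore
\begin{equation}
Z_0Z_A\bigl[\av{w_x}_{0,\sigma}-\av{w_x}_{A,\sigma}\bigr]
\ge Z_0^{\rm cut}Z_A^{\rm cut}\,\frac{1-\cos b}{8}\,
\bigl(\overline{ws}-\bar w\,\bar s\bigr)_x\prod_{y\ne x}\bar s_y .
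\label{plaq}
\end{equation}
Bars denote normalized single-site averages, and $y$ runs over the other three
corners.

Let $v_*$ and $s_*$ be the minima over $|r|\le\bar r$ of
$\overline{ws}-\bar w\bar s$ and $\bar s$ in the measure $\mu^0$. Both are
positive, the first because $w$ is nondecreasing and not constant. In $\mu^1$ the
mean $\bar s$ is larger than in $\mu^0$. From (\ref{cut}) and (\ref{plaq}) we
obtain
\begin{equation}
\av{w_x}_{0,\sigma}-\av{w_x}_{A,\sigma}\ge
\varepsilon\equiv\tfrac18\,e^{-40M_*}v_*s_*^3\,(1-\cos b).
\label{local}
\end{equation}
The left-hand side is smaller than one, so $\varepsilon<1$.

\subsection{Conversion into a temperature shift}

Changing $\sigma_x$ from $0$ to $1$ multiplies $Z_A(\sigma)$ by
$\av{w_x}_{A,\sigma}$. Since $w\le1$, Eq.~(\ref{local}) gives
$\av{w_x}_{A,\sigma}\le(1-\varepsilon)\av{w_x}_{0,\sigma}$. With
$|\sigma|=\sum_x\sigma_x$ we define
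\[
P(\sigma)=(1-\varepsilon)^{|\sigma|}Z_0(\sigma),\qquad
D(\sigma)=Z_A(\sigma)/P(\sigma),\qquad
F(\sigma)=\av{\Psi}_{0,\sigma}.
\]
We have just shown that $D$ is nonincreasing in every label. By (\ref{GM}), $F$
is nondecreasing. Moreover,
$\av{w_xw_y}_{0,\sigma}\ge\av{w_x}_{0,\sigma}\av{w_y}_{0,\sigma}$ for
$\sigma_x=\sigma_y=0$, so all mixed second differences of $\ln P$ are
nonnegative.

For a positive weight with this property, the theorem of Fortuin, Kasteleyn, and
Ginibre \cite{FKG} states that a nondecreasing and a nonincreasing function have
nonpositive covariance. Hence
\begin{equation}
|\av{\Psi}_A|
=\frac{\bigl|\sum_\sigma Z_A(\sigma)\av{\Psi}_{A,\sigma}\bigr|}
{\sum_\sigma Z_A(\sigma)}
\le\frac{\sum_\sigma PDF}{\sum_\sigma PD}
\le\frac{\sum_\sigma PF}{\sum_\sigma P}.
\end{equation}
The last expression is the average of $\Psi$ in a nonrotating system with the
single-site measure
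\begin{equation}
d\mu^0+(1-\varepsilon)\,d\mu^1=\Bigl[1-\frac{\varepsilon w}{1+w}\Bigr]d\mu .
\label{newmu}
\end{equation}

For $s<\kappa$ the logarithmic derivative of the bracket is at most
$-\varepsilon w'/(1+w)^2\le-\varepsilon/4\kappa$. Let
$0\le\delta\le\varepsilon/2\kappa$. For finite $K$ the bracket is then
$e^{-\delta s/2}$ times a nonincreasing function. For $K=\infty$ it is
$\exp(-\delta s/2+\delta s^2/4\kappa)$ times a nonincreasing function, because
for $s\ge\kappa$ the bracket is constant and this exponential increases. Dropping
the nonincreasing factor can only raise the average. We arrive at our main
result,
\begin{equation}
\bigl|\av{\Psi}_{A}(r,u)\bigr|\le\av{\Psi}_0(r+\delta,u'),
\qquad \delta=c\,(1-\cos b),
\label{comparison}
\end{equation}
with
\begin{equation}
c=\frac{v_*s_*^3}{16\kappa}\,e^{-40M_*},\qquad
u'=\begin{cases}u&\text{for }K<\infty,\\
u-\delta/4\kappa&\text{for }K=\infty.\end{cases}
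\label{const}
\end{equation}
Any smaller $c>0$ is also allowed, and we take it so small that $\delta\le1$ and
$u'>0$.

Equation~(\ref{comparison}) holds for every observable (\ref{obs}), every flux
$b$, and every system size. Translation invariance was not used. It therefore
remains valid for a space-dependent $r_x$ with $|r_x|\le\bar r$, and so includes
gravity and the centrifugal pressure.

\section{Entropy and specific heat}\label{S3}

The entropy of model~$F$ is a linear function of $r$ minus a positive multiple of
$n_s(r,b)=\av{|\psi_x|^2}_A$. We consider a periodic cube with $b=2\pi/q$. Here
$q=1/L=k^2$ is the square of an integer, and $N$ is a multiple of $2q$. Since
$n_s(r,0)$ decreases strictly to zero as $r$ grows, the relation
\begin{equation}
n_s(r,b)=n_s(r+\theta,0)
\end{equation}
defines the displacement $\theta\ge0$ of the singular part of the entropy toward
lower temperatures. For finite $K$, Eq.~(\ref{comparison}) gives
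$\theta\ge\delta$.

For an upper bound we use $\Phi(r)=N^{-3}\ln(Z_0/Z_A)$. Integrating (\ref{GM})
over the couplings shows that $\Phi\ge0$. We estimate $\Phi$ by the usual energy
of a vortex array \cite{Do}. Subtract $2\pi$ from the flux of one plaquette in
each $k\times k$ cell, which leaves $Z_A$ unchanged. The new flux has zero mean.
Its Fourier coefficients have modulus $b$ at the wave vectors
$\mathbf p=2\pi\mathbf j/k\ne0$ of the planar Brillouin zone, with integer
$\mathbf j$. In the Coulomb gauge,
\[
N^{-3}\sum_eA_e^2\le b^2\sum_{\mathbf p\ne0}\frac1{\omega(\mathbf p)}
+\frac{2\pi^2}{N^2},\qquad
\omega(\mathbf p)=2\sum_i(1-\cos p_i).
\]
The last term comes from a constant potential, at most $\pi/N$ in each horizontal
direction, which restores the phases around the periodic cube. Because
$\omega\ge16\,\mathbf j^2/q$, the sum over $\mathbf p$ is at most
$\frac q2[1+\ln(k/2)]$. For small $b$, Jensen's inequality then gives
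\begin{equation}
\Phi\le N^{-3}\sum_e(1-\cos A_e)\av{E^0_e}_0\le C\,b\ln(1/b).
\label{free}
\end{equation}

Next, (\ref{GM}) implies $-\partial_rn_s(r,0)\ge\frac12\mathrm{Var}_0(s_x)$. In
the second series (\ref{series}) we keep the terms that contain none of the six
bonds at $x$. Arguing as in (\ref{cut}), we find
\[
-\partial_rn_s(r,0)\ge\tfrac12e^{-12M_*}\mathrm{Var}_\mu(s)\ge c_1>0 .
\]
Let $|r|\le\bar r-1$ and $\theta_1=\min(\theta,1)$. For $r'\ge r$ we have
$n_s(r',b)\le n_s(r,b)\le n_s(r+\theta_1,0)$. Since
$-\partial_r\Phi=\frac12[n_s(r,0)-n_s(r,b)]$, it follows that
\[
\Phi(r)\ge\frac12\int_r^{r+\theta_1}dr'\,
\bigl[n_s(r',0)-n_s(r+\theta_1,0)\bigr]\ge\tfrac14c_1\theta_1^2 .
\]
Together with (\ref{free}) this yields, for small $b$ and finite $K$,
\begin{equation}
c\,(1-\cos b)\le\theta\le C\,[\,b\ln(1/b)\,]^{1/2}.
\label{entropy}
\end{equation}
The upper bound also holds for $K=\infty$.

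Suppose that the specific heat $-\partial_rn_s$ of the nonrotating liquid is
bounded, as expected for a negative specific-heat exponent. Then (\ref{entropy})
shows that its average over an interval of width $\Delta r$ is changed by the
rotation at most by $C[b\ln(1/b)]^{1/2}/\Delta r$.

\section{Correlation length}\label{S4}

Let $G(x,y)=\av{\psi_x\psi_y^*}_A$, and let $G_0$ be the same function without
rotation. We define $\chi_0(r,u)$ as the supremum of $\sum_yG_0(x,y)$ over all
periodic cubes. The temperature $T_\lambda$ corresponds to
\[
r_c(u)=\inf\{r:\chi_0(r,u)<\infty\}.
\]
By (\ref{GM}), $\chi_0$ is nonincreasing in $r$ and $u$, so $r_c(u)$ is
nonincreasing.

We use two standard inequalities for the nonrotating model. The first is the
infrared bound \cite{FSS} for the Fourier transform,
\begin{equation}
\hat G_0(\mathbf p)\le2/\omega(\mathbf p),\qquad\mathbf p\ne0 .
\label{IR}
\end{equation}
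The second is Simon's inequality for two-component fields \cite{Si}. For a set
$B$ with $x\in B$ and $y\notin B$, it implies
\begin{equation}
G_0(x,y)\le\sum_{x'\in B,\;y'\notin B,\;x'\sim y'}G_0(x,x')\,G_0(y',y).
\label{simon}
\end{equation}

The value $r_c(u)$ is finite. Comparison with the Gaussian model gives
$r_c\le0$. On the other hand, (\ref{IR}) forces long-range order when $n_s$
exceeds $2\int d^3p/[(2\pi)^3\omega]\approx0.51$. This happens for sufficiently
negative $r$ because $K\ge1$. We choose $\bar r\ge|r_c|+1$.

For $r>r_c$ let $B$ be the cube of radius $R$ around $x$. The sum of the first
factors in (\ref{simon}) is at most three times the sum of $G_0$ over the surface
of $B$. It is therefore at most $\frac12$ for some $R\le6\chi_0+1$. Iterating
(\ref{simon}) gains a factor $\frac12$ for every $R+1$ steps, so that
\begin{equation}
G_0(x,y)\le2\chi_0\exp\bigl[-|x-y|_\infty/(9\chi_0+3)\bigr].
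\label{decay0}
\end{equation}
By monotonicity in the couplings this also holds in any container.

It remains to show that the right-hand side of (\ref{comparison}) is above its
critical point. For finite $K$ this is so whenever $r>r_c-\delta$. For $K=\infty$
we use that the monotone function $r_c(u)$ has a finite derivative at almost
every $u$. At such a coupling there is a $C_u$ with
$r_c(u')\le r_c(u)+C_u(u-u')$ for all $u'$ slightly below $u$. We choose
$\kappa\ge C_u/2$ and then $c$ sufficiently small. By (\ref{const}) we have
$r_c(u')\le r_c(u)+\delta/2$.

In both cases $\chi_0'=\chi_0(r+\delta,u')$ is finite for $r>r_c-\delta/2$.
Equations~(\ref{comparison}) and (\ref{decay0}) give, uniformly in the size of
the system,
\begin{equation}
|G(x,y)|\le2\chi_0'\exp\bigl[-|x-y|_\infty/(9\chi_0'+3)\bigr]
\quad\text{for}\quad r_c-\tfrac12c\,(1-\cos b)<r\le\bar r .
\label{decay}
\end{equation}
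Larger $r$ are covered by (\ref{GM}) and (\ref{decay0}). This proves (\ref{main})
for every $u>0$ if $K$ is finite, and for almost every $u>0$ if $K=\infty$. In
particular the decay length at $T_\lambda$ is finite in all directions, including
the rotation axis.

We now turn to the transverse correlations at arbitrary temperature. We take a
periodic cube with $b=2\pi/q$, integer $q$, and $N$ a multiple of $2q$. We write
$x=(\mathbf v,z)$ and use the gauge $A_{x,x+e_2}=bv_1$, with $A=0$ on the other
bonds. The weight is invariant under the magnetic translations \cite{Za}
\begin{equation}
(U_{\mathbf a}f)(\mathbf v)=e^{iba_1v_2}f(\mathbf v-\mathbf a).
\label{U}
\end{equation}
Hence the matrices
$G_z(\mathbf v,\mathbf v')=\av{\psi(\mathbf v,z)\psi^*(\mathbf v',0)}_A$ commute
with all $U_{\mathbf a}$.

These matrices are also positive. The coupling between adjacent layers,
$\exp(\mathrm{Re}\sum\psi\psi'^*)$, is a positive-definite kernel, so the transfer
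operator $\mathcal T$ along the axis is positive. With
$Y=\sum_{\mathbf v}f^*(\mathbf v)\psi(\mathbf v)$ and $0\le z<N$ we have
\[
(f,G_zf)=\mathrm{Tr}\,(\mathcal T^{N-z}Y\mathcal T^zY^*)/
\mathrm{Tr}\,\mathcal T^N\ge0 .
\]

In the Appendix we show that every positive matrix $X$ commuting with the
$U_{\mathbf a}$ satisfies
\begin{equation}
(f,Xf)\le q\,X(\mathbf 0,\mathbf 0)\,\|f\|^2
\label{landau}
\end{equation}
for all $f$ supported in a $q\times q$ square $Q$ around the origin. This square
is very large. Its physical side is $2\pi\ell^2/a$, which is about $20$~m for
$\Omega=2\pi\ \mathrm s^{-1}$ and an atomic lattice constant.

Let $X_Q$ be the restriction of $G_z$ to $Q$. By (\ref{landau}) we have
$X_Q^2\le q\,G_z(\mathbf 0,\mathbf 0)X_Q$. The diagonal element of this
inequality at the origin gives
\begin{equation}
\xi_\perp^2(z)\equiv\sum_{\mathbf v\in Q}
\frac{|G_z(\mathbf v,\mathbf 0)|^2}{G_z(\mathbf 0,\mathbf 0)^2}\le\frac1L .
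\label{area}
\end{equation}
Thus the transverse correlation length defined by the coherence area satisfies
$\xi_\perp\le L^{-1/2}$ for all temperatures, couplings, and layer separations.
In the continuum, the profile $\exp(-\mathbf v^2/4\ell^2)$ of the lowest Landau
level gives equality.

\section{Order-parameter susceptibility}\label{S5}

In the rotating liquid the softest mode is not uniform. We therefore define
$\chi$ as the largest eigenvalue of $G$ restricted to the column $\mathbf v\in Q$,
and take the upper limit $N\to\infty$. It is at most the sum over $z$ of the norms
of $G_z$ restricted to $Q$. Equations~(\ref{landau}) and (\ref{comparison}) give
$\chi\le q\sum_zG_0(\mathbf 0,z)$. Here $G_0$ is written as a function of the
separation and evaluated at $(r+\delta,u')$.

The sum over $z$ is the average of $\hat G_0$ over the plane $p_3=0$. With
(\ref{IR}) and $q=2\pi\ell^2$ we obtain, in the range (\ref{decay}),
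\begin{equation}
\chi\le q\int\frac{d^2p}{(2\pi)^2}\min\Bigl(\chi_0',\frac2{\omega(\mathbf p)}\Bigr)
\le\ell^2\bigl[\ln(1+\chi_0')+C\bigr].
\label{log}
\end{equation}
The susceptibility of the liquid at rest enters only through its logarithm. No
assumption about the critical behavior has been made.

For a sharper bound we \emph{assume} the usual power law for the nonrotating
liquid in the limit $N\to\infty$,
\begin{equation}
G_0(x)\le C\,(1+|x|)^{-1-\eta}\quad\text{for all }r>r_c,
\label{hyp}
\end{equation}
with $0<\eta<2$. Numerically $\eta\approx0.038$ and $\nu\approx0.672$ \cite{Hb}.

For $|z|>\ell$ we use (\ref{landau}) as before. For $|z|\le\ell$ we split $G_z$
into the parts with $|\mathbf v-\mathbf v'|\le\ell$ and
$|\mathbf v-\mathbf v'|>\ell$. The norm of the first part is at most its absolute
row sum. The second part, $S$, still commutes with the $U_{\mathbf a}$. Applying
(\ref{landau}) to $S^\dagger S$ gives
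$\|Sf\|^2\le q\|f\|^2\sum_{\mathbf v}|S(\mathbf v,\mathbf 0)|^2$. Since
$|G|\le G_0$ at equal $r$ and $u$,
\begin{equation}
\chi\le\sum_{|z|\le\ell}\Bigl[\sum_{|\mathbf v|\le\ell}G_0(\mathbf v,z)
+\Bigl(q\sum_{|\mathbf v|>\ell}G_0(\mathbf v,z)^2\Bigr)^{1/2}\Bigr]
+q\sum_{|z|>\ell}G_0(\mathbf 0,z).
\end{equation}
By (\ref{decay0}) the limit $N\to\infty$ may be taken inside the sums. With
(\ref{hyp}) the three terms are at most of order $\ell^{2-\eta}$,
$\ell\,(\ell^2\ell^{-2\eta})^{1/2}$, and $\ell^2\ell^{-\eta}$. Therefore
\begin{equation}
\chi\le C\,\ell^{2-\eta}\propto\Omega^{-(2-\eta)/2}
\quad\text{uniformly for }T>T_\lambda .
\label{chi}
\end{equation}

Suppose in addition that $\chi_0\ge c_2(r-r_c)^{-(2-\eta)\nu}$ near $r_c$, which
is again a property of the liquid at rest. Then (\ref{chi}) implies
$\chi\le\frac12\chi_0$ throughout an interval
\begin{equation}
0<T-T_\lambda\le c_3\,T_\lambda\,(2m_4\xi_0^2\Omega/\hbar)^{1/2\nu}
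\label{round}
\end{equation}
with $c_3>0$. At the upper end of this interval the correlation length at rest is
of order $\ell\ll q$. The suppression is thus caused by the rotation and not by
the width of the column.

\section{Comparison with the Hartree theory and with frustrated Ising
models}\label{S6}

Three features of Ref.~\onlinecite{Ha} now have counterparts for $n=1$ that do not
rely on the Hartree approximation. Equation~(\ref{decay}) shows that the
order-parameter correlations have finite range on both sides of $T_\lambda$.
Equation~(\ref{area}) is a bound by the vortex distance for a length defined from
the Green's function, whereas the length in Ref.~\onlinecite{Ha} is fixed by a
flow-parameter condition. Equation~(\ref{round}) contains the temperature scale of
(\ref{hartree}), and needs no scaling hypothesis for the rotating liquid.

We do not prove (\ref{hartree}) itself. Scaling suggests that
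$T_\lambda-T_c(\Omega)$ is of order $\Omega^{1/2\nu}\approx\Omega^{0.74}$, which
is much larger than the shift guaranteed by (\ref{main}). Our constant $c$ is
small and depends on the regularization. The power $b^2$ cannot be improved in a
comparison like (\ref{comparison}) that covers all temperatures. At large $r$ the
expansion in the couplings converges, each closed graph carries the cosine of its
flux, and $\theta=O(b^2)$. Our bounds also do not prove that the specific heat is
smooth, and they do not concern the transport coefficients.

The strategy of comparing a frustrated system with a weakened ferromagnet is that
of Campanino \cite{Ca} and De Santis \cite{DS}, who used the random-cluster
representation of Ising spins. Here its place is taken by the labels $\sigma$ and
the plaquette estimate (\ref{local}), which apply to continuous phases and to any
flux. The restrictions that magnetic translations place on density matrices and
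on long-range order are well known \cite{Se,GLM}. Equation~(\ref{landau}) is a
lattice form of the Landau degeneracy. What we add is its combination with the
positivity of $G_z$ and with the comparison inequalities.

\section{Conclusions}\label{S7}

For the lattice version of model~$F$ with one complex order parameter, we have
proved that rotation weakens the correlations at least as much as heating by an
amount proportional to $\Omega^2$. Any transition at which the order-parameter
correlations cease to decay exponentially therefore lies strictly below
$T_\lambda$. The coherence area is at most the area per vortex at every
temperature. Given the power laws of the liquid at rest, the susceptibility is
rounded over an interval at least of order $\Omega^{1/2\nu}$. It remains open to
prove that the transition itself is displaced with this exponent.

\appendix
\section*{Appendix: Sum rule for magnetic translations}
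\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Let $f$ be supported in $Q=I\times I$, where $I$ consists of $q$ consecutive
integers. Let $h$ be any function on the $N\times N$ layer. We use the unitary
Fourier transform in the second coordinate,
$\hat f(v_1,p)=N^{-1/2}\sum_{v_2}e^{-ipv_2}f(v_1,v_2)$. Since $q$ divides $N$,
the flux $b$ is an allowed wave number. From (\ref{U}),
\[
(U_{\mathbf a}f,h)=\sum_pe^{i(p-ba_1)a_2}\sum_{y\in I}
\hat f^*(y,p-ba_1)\,\hat h(y+a_1,p).
\]
Put $\rho(p)=\sum_y|\hat f(y,p)|^2$. Parseval's identity in $a_2$ and the
Cauchy--Schwarz inequality in $y$ give
\begin{equation}
\sum_{\mathbf a}|(U_{\mathbf a}f,h)|^2\le
N\sum_{p,a_1}\rho(p-ba_1)\sum_{y\in I}|\hat h(y+a_1,p)|^2 .
\end{equation}
Each $|\hat h(v_1,p)|^2$ is multiplied here by the sum of $N\rho(p-ba_1)$ over
$q$ consecutive values of $a_1$. For $v_2,v_2'\in I$, the sum of
$e^{iba_1(v_2-v_2')}$ over these values equals $q$ if $v_2=v_2'$ and vanishes
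otherwise. The multiplier is therefore $q\|f\|^2$, and
\begin{equation}
\sum_{\mathbf a}|(U_{\mathbf a}f,h)|^2\le q\,\|f\|^2\|h\|^2 .
\end{equation}

Now let $X$ be positive and commute with all $U_{\mathbf a}$. Denote its
eigenvalues by $\lambda_j\ge0$ and its normalized eigenvectors by $h_j$. Then
\[
N^2(f,Xf)=\sum_{\mathbf a}(U_{\mathbf a}f,XU_{\mathbf a}f)
=\sum_j\lambda_j\sum_{\mathbf a}|(U_{\mathbf a}f,h_j)|^2
\le q\,\|f\|^2\,\mathrm{Tr}\,X .
\]
The diagonal of $X$ is constant, so $\mathrm{Tr}\,X=N^2X(\mathbf 0,\mathbf 0)$.
This proves (\ref{landau}).

\end{document}
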